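\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tT}{\widetilde T}
\newcommand{\tP}{\widetilde P}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\m}{\mathsf m}
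\newcommand{\w}{\mathsf w}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Finite energy and the central limit theorem for $\Z^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider recurrent $\Z^d$-extensions under spectral assumptions, and square-integrable observables which are regular along the base. We prove that the central limit theorem with Mittag-Leffler--Gaussian limit holds if and only if the Green--Kubo variance is finite. For functions of the $\Z^d$ coordinate, this is an explicit integral condition on the Fourier transform. When it holds, the convergence is functional; when it fails, the normalized sums are not tight. The observable need not be integrable, nor the extension aperiodic. This replaces the decay condition of P\`ene and Thomine by a necessary and sufficient one. We give applications to random walks and to Lorentz gases with finite or infinite horizon.
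\end{abstract}

\maketitle

\section*{Introduction}

Let $(S_n)$ be a recurrent random walk on $\Z^d$ attracted to a stable law, and let $a_n$ be the expected number of its visits to the origin before time $n$. If $\beta:\Z^d\to\R$ is summable, then $a_n^{-1}\sum_{k<n}\beta(S_k)$ has a Mittag-Leffler limit~\cite{DK}. If $\beta$ has zero sum and decays fast enough, the right normalization is $\sqrt{a_n}$, and the limit is a mixture of Gaussian laws~\cite{Dob,Kes,Kas}. For Markov processes, such results can also be obtained by martingale or regeneration methods~\cite{PSV,Chen}.

The same question arises for $\Z^d$-extensions of dynamical systems, where the steps are generated by a chaotic map. Thomine~\cite{Th14,Th15} treated Gibbs--Markov maps. P\`ene and Thomine \cite[Theorem~1.4]{PT1} proved the central limit theorem under spectral assumptions alone. Their result covers aperiodic extensions and observables $f(x,p)=\beta(p)$ such that, for some $\eps>0$,
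\begin{equation}\label{eq:old}
\sum_p\beta(p)=0,\qquad \sum_p|p|^{\frac{\alpha-d}2+\eps}|\beta(p)|<\infty ,
\end{equation}
where $\alpha$ is the index of the stable law. Functional versions for observables which also depend on $x$ followed when the steps have finite variance, in \cite{PT2} for $d=2$ and in \cite{Ph} for $d=1$. For the planar Lorentz gas with finite horizon, \cite{PT2} also reaches the weight $(\log|p|)^{1/2+\eps}$ by inducing. P\`ene~\cite{P} extended \cite[Theorem~1.4]{PT1} to a setting which includes the Lorentz gas with infinite horizon. She keeps condition~\eqref{eq:old}, and notes that she knows of no better one, even for random walks.

All these conditions are sufficient ones. Here we find the exact condition. For square-summable $\beta$, under assumptions weaker than those of~\cite{PT1}, the central limit theorem holds if and only if
\begin{equation}\label{eq:energy}
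\int_{\T^d}\frac{|\hat\beta(u)|^2}{|u|^\alpha L(1/|u|)}\dd u<\infty ,
\end{equation}
where $L$ is the slowly varying function attached to the steps. More generally, for observables depending on both coordinates, it holds if and only if the Green--Kubo variance is finite (Theorems~\ref{thm:clt} and~\ref{thm:converse}). We also remove the aperiodicity assumption, as anticipated in \cite[Remark~1.5]{PT1}.

Condition~\eqref{eq:energy} is an infinite measure analogue of the condition of Kipnis and Varadhan~\cite{KV}, whose $H_{\pm1}$ norms and resolvent martingale we borrow. As in~\cite{PT1}, sufficiency is proved with moments, which we compute through Laplace transforms in the manner of~\cite{DK}. Necessity comes from an energy estimate for the transfer operator twisted by the observable.

Section~\ref{sec:main} contains the statements. Sufficiency is proved in Section~\ref{sec:clt}, necessity in Section~\ref{sec:converse}, and the applications in Section~\ref{sec:app}.

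\section{Main results}\label{sec:main}

\subsection{Setting and goals}

Let $(A,\mu,T)$ preserve a probability measure, let $d\in\{1,2\}$, and let $F:A\to\Z^d$ be measurable. The map $\tT(x,p)=(Tx,p+F(x))$ preserves the product $\tmu$ of $\mu$ and the counting measure. We assume that $\tT$ is conservative and ergodic. Let $\one_0$ be the indicator of $A\times\{0\}$, let $\mu_0=\mu\otimes\delta_0$, and set
\[
S_n=\sum_{k<n}F\circ T^k,\qquad a_n=\sum_{k<n}\mu(S_k=0),\qquad Z_tf=\int_0^tf\circ\tT^{\lfloor r\rfloor}\dd r .
\]
Our goal is to decide when $Z_nf/\sqrt{a_n}$ converges in distribution.

The assumptions on the system are in Hypothesis~\ref{hyp}. They involve a Banach space $\B$ of functions on $A$, an index $\alpha\in[d,2]$ and a slowly varying function $L$. We put
\[
\gamma=1-d/\alpha,\qquad \phi(u)=|u|^\alpha L(1/|u|),
\]
where $|u|$ is the distance to $0$ in $\T^d=(\R/2\pi\Z)^d$. The Haar measure $\dd u$ has mass one. The Fourier transform of $h\in L^2(\tmu)$ is $\hat h(u)=\sum_pe^{iu\cdot p}h(\cdot,p)$, which takes values in $L^2(\mu)$.

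\begin{definition}[Observables]
For $g:A\to\mathbb C$, let $\|g\|_\M\in[0,\infty]$ be the larger of $\|g\|_\infty$ and the norm of multiplication by $g$ on $\B$. Let $\D$ be the space of $f\in L^2(\tmu)$ such that $\|\hat f(u)\|_\M$ is bounded by a square-integrable function of $u$.
\end{definition}

The space $\D$ contains $f(x,p)=\beta(p)$ for every $\beta\in\ell^2(\Z^d)$, and every $f$ with $\sum_p\|f(\cdot,p)\|_\M<\infty$. For real $f\in\D$, we define the Green--Kubo variance by Abel summation:
\[
\sigma_s^2(f)=\int f^2\dd\tmu+2\sum_{k\ge1}s^k\int f\cdot f\circ\tT^k\dd\tmu,\qquad \sigma^2(f)=\lim_{s\uparrow1}\sigma_s^2(f).
\]
The limit always exists in $[0,\infty]$, by Lemma~\ref{lem:variance}.

\subsection{Distributional limit theorems}

Convergence in distribution is \emph{strong} if it holds under every probability measure $\nu\ll\tmu$.

Put $\kappa(j)=\Gamma(1+\gamma)j^{-\gamma}$. If $\gamma>0$, let $J=[0,\infty)$, and let $(\Lambda_t)$ be the inverse of a subordinator $(\tau_x)$ with $\E e^{-j\tau_x}=e^{-x/\kappa(j)}$. If $\gamma=0$, let $J=(0,\infty)$, let $\Lambda_0=0$, and let $\Lambda_t=\Lambda_1$ for $t>0$, with $\Lambda_1$ exponential of mean one. Let $W$ be an independent standard Brownian motion. Then $W_{\Lambda_1}$ has the law called $MLGM(\gamma)$ in~\cite{PT1}. We give $C(J,\R^2)$ the topology of locally uniform convergence.

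\begin{theorem}\label{thm:clt}
Assume Hypothesis~\ref{hyp}. Let $f\in\D$ and $g\in L^1(\tmu)$ be real, with $\sigma(f)<\infty$. Then, strongly in distribution in $C(J,\R^2)$,
\[
\left(\frac{Z_{nt}g}{a_n},\frac{Z_{nt}f}{\sqrt{a_n}}\right)_{t\in J}\Longrightarrow\left(\Lambda_t\int g\dd\tmu,\ \sigma(f)W_{\Lambda_t}\right)_{t\in J}.
\]
Under $\mu_0$, all moments of $Z_nf/\sqrt{a_n}$ converge as well.
\end{theorem}

\begin{theorem}\label{thm:converse}
Assume Hypothesis~\ref{hyp}. Let $f\in\D$ be real, with $\sigma(f)=\infty$. Then, for every $K>0$ and every probability measure $\nu\ll\tmu$,
\[
\frac1n\sum_{k=1}^n\nu\big(|Z_kf|\le K\sqrt{a_n}\big)\longrightarrow0 .
\]
In particular, $(Z_nf/\sqrt{a_n})$ is not tight under $\nu$.
\end{theorem}

Thus, in $\D$, tightness, the functional limit theorem and the finiteness of $\sigma(f)$ are equivalent.

\subsection{Explicit criteria}

\begin{proposition}\label{prop:criterion}
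Assume Hypothesis~\ref{hyp}. Let $f\in\D$ be real, and put $\beta(p)=\int_Af(\cdot,p)\dd\mu$. Assume either that $f(x,p)=\beta(p)$, or that
\begin{equation}\label{eq:tail}
\int_A\big(1-\cos(u\cdot F)\big)\dd\mu=O(\phi(u)).
\end{equation}
Then $\sigma(f)<\infty$ if and only if \eqref{eq:energy} holds.
\end{proposition}

For instance, if $d=1$, $\alpha=2$ and $L$ is constant, then \eqref{eq:energy} means that $\beta(p)=b(p)-b(p-1)$ for some $b\in\ell^2(\Z)$. Such a $\beta$ need not be summable.

We can also identify the best condition of the form~\eqref{eq:old}. Put
\[
\w(p)^2=1+\int_{\T^d}\frac{1-\cos(u\cdot p)}{\phi(u)}\dd u .
\]

\begin{corollary}\label{cor:weights}
Assume Hypothesis~\ref{hyp}. If $\sum_p\w(p)|\beta(p)|<\infty$ and $\sum_p\beta(p)=0$, then Theorem~\ref{thm:clt} applies to $f(x,p)=\beta(p)$. Conversely, let $\w'\ge1$ be such that $\w/\w'$ is unbounded. Then there is a $\beta$ with zero sum and $\sum_p\w'(p)|\beta(p)|<\infty$ for which $(Z_nf/\sqrt{a_n})$ is not tight.
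\end{corollary}

The bound $1-\cos(u\cdot p)\le\min(2,|u|^2|p|^2)$ gives $\w(p)=O(|p|^{(\alpha-d)/2+\eps})$ for every $\eps>0$, so condition~\eqref{eq:old} is covered. For constant $L$, the weight $\w(p)$ is of order $|p|^{(\alpha-d)/2}$ if $\alpha>d$, and $\sqrt{\log|p|}$ if $\alpha=d$; see the computations in \cite[Section~2.5]{PT1}.

\begin{remark}[Scope]
Some a priori assumption on $f$ is needed for a converse: for the simple random walk on $\Z$, the function $(-1)^p$ has bounded Birkhoff sums. We do not know whether the average over $k$ can be removed from Theorem~\ref{thm:converse}. The results obtained by inducing in \cite{Th15,PT1,PT2} allow some observables outside $\D$. The abstract theorems of \cite{PT2,P} assume local limit estimates instead of spectral ones, so they are not formally contained in ours.
\end{remark}

\subsection{Applications}

For aperiodic random walks, no a priori assumption on $\beta$ is needed.

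\begin{corollary}\label{cor:walk}
Let $(S_n)$ be a recurrent random walk on $\Z^d$ whose steps have characteristic function $\lambda_u$. Assume that $|\lambda_u|<1$ on $\T^d\setminus\{0\}$, and that $\lambda_u$ satisfies Hypothesis~\ref{hyp}(iv). Let $\beta:\Z^d\to\R$ be any function. Then $a_n^{-1/2}\sum_{k<n}\beta(S_k)$ is tight if and only if $\beta\in\ell^2(\Z^d)$ and \eqref{eq:energy} holds. In that case Theorem~\ref{thm:clt} applies.
\end{corollary}

Next, consider a $\Z^d$-periodic Lorentz gas in the plane ($d=2$) or in a tube ($d=1$). The scatterers are convex, with disjoint closures and $C^3$ boundaries of non-vanishing curvature. We assume either that the horizon is finite, and put $L=1$, or that $d$ non-parallel unbounded lines avoid the closed scatterers, and put $L(x)=\log(2+x)$. In both cases $\alpha=2$. The collision map is a conservative ergodic $\Z^d$-extension of a Sinai billiard; see~\cite{P} for references.

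\begin{corollary}\label{cor:lorentz}
Let $f$ be a real square-integrable observable of the collision map. Assume that $\int\|\hat f(u)\|_{C^\eta}^2\dd u<\infty$ for some $\eta\in(0,1)$. Let $\beta(p)$ be the mean of $f$ on the cell $p$. If \eqref{eq:energy} holds, so does the conclusion of Theorem~\ref{thm:clt}. Otherwise the conclusion of Theorem~\ref{thm:converse} holds.
\end{corollary}

This covers all square-summable functions of the cell, and all $f$ with $\sum_p\|f(\cdot,p)\|_{C^\eta}<\infty$.

\section{Theorem~\ref{thm:clt}: assumptions and proof}\label{sec:clt}

\subsection{General spectral assumptions}

Let $P$ and $\tP$ be the transfer operators of $T$ and $\tT$. Put $P_ug=P(e^{iu\cdot F}g)$ and $Q_u=(I+P_u)/2$. The operators $P_u$ and $Q_u$ contract every $L^q(\mu)$, and the Fourier transform of $\tP h$ is $P_u\hat h(u)$. We write $\E_\mu$ and $\E_0$ for integration against $\mu$ and $\mu_0$, and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$.

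\begin{hypothesis}\label{hyp}
There is a complex Banach space $\B\hookrightarrow L^1(\mu)$, containing $\one$ and preserved by the operators $P_u$, such that:
\begin{enumerate}[(i)]
\item $\sup_{u,k}\|P_u^k\|_{\B\to\B}<\infty$.
\item For every $\eps>0$, $\sup_{|u|\ge\eps}\|Q_u^k\|_{\B\to\B}$ decays exponentially in $k$.
\item For $u$ in a neighbourhood $U$ of $0$, there are a rank one projection $\Pi_u$ and a number $\lambda_u$, measurable in $u$, with $P_u\Pi_u=\Pi_uP_u=\lambda_u\Pi_u$. For some $C>0$ and $r\in(0,1)$,
\[
\|Q_u^k(I-\Pi_u)\|_{\B\to\B}\le Cr^k\qquad(u\in U,\ k\ge0).
\]
\item As $u\to0$, $1-\lambda_u\sim\psi(u)L(1/|u|)$. Here $L$ is positive, continuous and slowly varying, while $\psi$ is continuous, positively homogeneous of degree $\alpha\in[d,2]$, and has positive real part outside $0$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
This follows from \cite[Hypothesis~2.1]{PT1}, where, as in that paper, $U$ may be taken arbitrarily small. Indeed, there $P_u=\lambda_u\Xi_u+R_u$, with $\Xi_u$ continuous and $\Xi_u^{M+1}=\Xi_u$. The projection $\Pi_u=M^{-1}\sum_{k=1}^M\Xi_u^k$ is continuous and equals $\E_\mu[\cdot]\one$ at $0$, so it has rank one. The other eigenvalues $\zeta\lambda_u$, with $\zeta^M=1\ne\zeta$, give eigenvalues $(1+\zeta\lambda_u)/2$ of $Q_u$, which stay away from the unit circle. Finally, $\|R^k\|\le Cr^k$ implies $\|(\frac{I+R}2)^k\|\le C(\frac{1+r}2)^k$.

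Using $Q_u$ allows $P_u$ to have eigenvalues of modulus one other than $1$, as happens for periodic extensions. For a random walk one can take $\B=\mathbb C\one$, and (ii) only says that the steps generate $\Z^d$. No continuity of $u\mapsto\Pi_u$ is assumed, which matters for billiards with infinite horizon.
\end{remark}

We shrink $U$ whenever needed. By (iv) and Potter's bounds \cite[Theorem~1.5.6]{BGT}, for $s\in[0,1]$ and $u,v\in U$,
\begin{equation}\label{eq:sector}
\begin{gathered}
|1-s\lambda_u|\asymp\Re(1-s\lambda_u)\asymp1-s^2|\lambda_u|^2\asymp1-s+\phi(u),\\
\phi(u-v)\le C(\phi(u)+\phi(v)).
\end{gathered}
\end{equation}
The lemmas of this section are proved in Subsection~\ref{sub:technical}.

\begin{lemma}\label{lem:space}
We have $\E_\mu\Pi_u\one\to1$ as $u\to0$. Moreover, without changing $\lambda_u$ or increasing $\|\cdot\|_\M$, we may assume that $\B\hookrightarrow L^4(\mu)$ and that the unit ball of $\B$ is closed in $L^1(\mu)$.
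\end{lemma}

We assume this from now on. The norms $\|\cdot\|_\B$ and $\|\cdot\|_\M$ are then lower semicontinuous on $L^2(\mu)$. Hence they are measurable, and satisfy Minkowski's inequality for $L^2(\mu)$-valued integrals. Define
\[
\|h\|_\X^2=\int\|\hat h(u)\|_\B^2\dd u,\qquad\|y\|_\D^2=\int\|\hat y(u)\|_\M^2\dd u,\qquad[y]=\operatorname*{ess\,sup}_u\|\hat y(u)\|_\M .
\]
The first two norms define Banach spaces $\D\hookrightarrow\X\hookrightarrow L^2(\tmu)$. Products become convolutions, so
\begin{equation}\label{eq:algebra}
\|y\|_\infty\le\|y\|_\D,\qquad\|yy'\|_\D\le[yy']\le\|y\|_\D\|y'\|_\D,\qquad\|yh\|_\X\le\|y\|_\D\int\|\hat h\|_\B\dd u .
\end{equation}

\subsection{Strategy of the proof}

At a geometric time, the moments of a Birkhoff sum are given by products in which powers of $f$ alternate with resolvents. We bound these products using two norms which separate the pole of the resolvent from its regular part. The bound depends only on the energy norm of $f$, defined below. This reduces the problem to the case where $\hat f$ vanishes near $0$, and there the limit of each product can be computed.

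For $u\in U$, let $e_u=\Pi_u\one/\|\Pi_u\one\|_2$, and write $\Pi_ug=\ell_u(g)e_u$. Outside $U$, let $\Pi_u$, $e_u$ and $\ell_u$ be zero. The vectors $e_u$ and the forms $\ell_u$ are uniformly bounded in $\B$ and in its dual. For $h\in\X$, write
\[
\hat h(u)=c_h(u)e_u+\rho_h(u),\qquad c_h(u)=\ell_u(\hat h(u)).
\]
The operators
\[
R_{s,u}=\frac1{1+s}\sum_{k\ge0}\Big(\frac{2s}{1+s}\Big)^kQ_u^k(I-\Pi_u)\qquad(s\in[0,1],\ u\in\T^d)
\]
are uniformly bounded on $\B$, commute with $P_u$, and satisfy $(I-sP_u)R_{s,u}=I-\Pi_u$. For $s<1$, put $G_s=(I-s\tP)^{-1}$ and $G'_s=G_s-I$. Then
\begin{equation}\label{eq:resolvent}
\widehat{G_sh}(u)=\frac{c_h(u)}{1-s\lambda_u}\,e_u+R_{s,u}\hat h(u).
\end{equation}
If $\hat h$ vanishes near $0$, this formula also defines $G_1h$ and $G'_1h$ in $\X$. Finally, let $\phi_n=\phi+1/n$, and set
\[
\|h\|_\pm^2=\int\big(\phi_n^{\pm1}|c_h|^2+\|\rho_h\|_\B^2\big)\dd u,\qquad\en f^2=\|f\|_\D^2+\int\frac{|c_f|^2}{\phi}\dd u .
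\]
The norms $\|\cdot\|_\pm$ depend on $n$. The constants $C$ never do.

\begin{lemma}\label{lem:return}
The sequence $(a_n)$ tends to infinity and is regularly varying of index $\gamma$. For every $j>0$,
\[
\int\phi_n^{-1}\dd u\asymp a_n,\qquad\int_U\frac{\mathrm du}{1-e^{-j/n}\lambda_u}\sim\kappa(j)a_n .
\]
If $\gamma=0$, then $\int\phi_n^{-2}\dd u=o(na_n)$.
\end{lemma}

\begin{lemma}\label{lem:variance}
For real $f\in\D$, the limit $\sigma(f)$ exists, and it is finite if and only if $\en f$ is finite. On such functions $\sigma$ is a seminorm, and $\sigma(f)\le C\en f$.
\end{lemma}

The main estimate is part (c) of the next lemma.

\begin{lemma}\label{lem:bounds}
Fix $j>0$ and let $s=e^{-j/n}$. For $h\in\X$, $y\in\D$ and real $f\in\D$:
\begin{enumerate}[(a)]
\item $\int\|\hat h\|_\B\dd u\le C\sqrt{a_n}\|h\|_+$, \ $\|h\|_-\le C\sqrt{a_n}\sup_u\|\hat h(u)\|_\B$, \ and $\|G_sh\|_++\|G'_sh\|_+\le C\|h\|_-$;
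\item $\|yh\|_-\le Ca_n[y]\|h\|_+$ and $|\int yh\dd\tmu|\le C\sqrt{a_n}[y]\|h\|_+$;
\item $\|fh\|_-\le C\sqrt{a_n}\en f\|h\|_+$ and $|\int fh\dd\tmu|\le C\en f\|h\|_+$.
\end{enumerate}
\end{lemma}

Put $\m(h)=\int_Ah(\cdot,0)\dd\mu$. Call a sequence $(h_n)$ in $\X$ \emph{flat} if $\|h_n\|_+=O(a_n^{-1/2})$. For $c\in\mathbb C$ and $\varrho\in\X$, write $h_n\leadsto(c,\varrho)$ if $(h_n)$ is flat, $\m(h_n)\to c$, and
\begin{equation}\label{eq:high}
\int_{|u|\ge\eps}\big\|\sqrt{a_n}\,\hat h_n(u)-\hat\varrho(u)\big\|_2^2\dd u\to0\qquad\text{for every }\eps>0 .
\end{equation}

\begin{lemma}\label{lem:limits}
Fix $j>0$ and let $s=e^{-j/n}$.
\begin{enumerate}[(a)]
\item If $(h_n)$ is flat and $y\in\D$, then $(yh_n)$ is bounded in $\X$, and $yh_n-\m(h_n)y\to0$ in $L^2(\tmu)$.
\item $a_n^{-1}G_s\one_0\leadsto(\kappa(j),0)$.
\item Let $h_n\leadsto(c,\varrho)$, and let $f\in\D$ be real with $\hat f=0$ near $0$. Let $(z_n,\zeta,\varrho')$ be either
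\[
\Big(yh_n,\ c\int y\dd\tmu,\ 0\Big)\text{ with }y\in\{\one_0,f^2\},\qquad\text{or}\qquad\Big(\sqrt{a_n}fh_n,\ \int f\varrho\dd\tmu,\ cG'_1f\Big).
\]
Then $\int z_n\dd\tmu\to\zeta$ and $a_n^{-1}G'_sz_n\leadsto(\kappa(j)\zeta,\varrho')$.
\end{enumerate}
\end{lemma}

When $\gamma=0$, our moment bounds do not give tightness of the paths, and we use a maximal inequality.

\begin{lemma}\label{lem:maximal}
Let $f\in\D$ be real with $\en f<\infty$, and let $\eps>0$. Then
\[
\tmu\Big(\max_{k\le n}|Z_kf|>\eps\sqrt{a_n}\Big)=O(n/a_n).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:clt}}

By Lemma~\ref{lem:variance}, $\en f<\infty$. Until the last step we work under $\mu_0$, with
\[
X_n(t)=\big(Z_{nt}\one_0/a_n,\ Z_{nt}f/\sqrt{a_n}\big),\qquad X(t)=\big(\Lambda_t,\ \sigma(f)W_{\Lambda_t}\big).
\]

\step{Step 1: Moment bounds.}
Let $y_1,\dots,y_q\in\D$ and $k\ge0$, and let each $s_i$ be of the form $e^{-j/n}$ with $j>0$ fixed. With $k_0=0$, duality gives
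\begin{equation}\label{eq:word}
\sum_{0\le k_1<\dots<k_q}\E_0\prod_{i=1}^qs_i^{k_i-k_{i-1}}\,y_i\circ\tT^{k+k_i}=\int y_qG'_{s_q}y_{q-1}\cdots G'_{s_2}y_1G_{s_1}\tP^k\one_0\dd\tmu .
\end{equation}
We call this quantity a \emph{word}, with letters $y_i$. The Fourier transform of $\tP^k\one_0$ is $P_u^k\one$. So $\|G_{s_1}\tP^k\one_0\|_+\le C\sqrt{a_n}$, by Hypothesis~\ref{hyp}(i) and Lemma~\ref{lem:bounds}(a). Applying Lemma~\ref{lem:bounds} from right to left, we find that, uniformly in $k$,
\begin{equation}\label{eq:cost}
|\text{word}|\le C\prod_{i=1}^q\operatorname{cost}(y_i),\qquad\text{where }\operatorname{cost}(f)=\sqrt{a_n}\en f,\text{ and }\operatorname{cost}(y)=a_n[y]\text{ for the other letters.}
\end{equation}

Let $N\ge1$ be an independent random integer with $\mathbb P(N>i)=e^{-i/n}$, and let $m$ be even. By the multinomial formula, the $m$th moment of $Z_{k+N}f-Z_kf$ is a fixed linear combination of words with all $s_i=e^{-1/n}$ and with letters $f^{m_1},\dots,f^{m_q}$, where $\sum m_i=m$. For $m_i\ge2$, \eqref{eq:algebra} gives $a_n[f^{m_i}]\le(\sqrt{a_n}\en f)^{m_i}$. Hence $\|Z_{k+N}f-Z_kf\|_m\le C\sqrt{a_n}\en f$ for all $k$. Now write
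\[
Z_{k+n}f-Z_kf=(Z_{k+n+N}f-Z_kf)-(Z_{k+n+N}f-Z_{k+n}f),
\]
and note that $\mathbb P(n+N=i)\le e\,\mathbb P(N=i)$. The same argument applies to $\one_0$, for which $[\one_0]=1$. We obtain
\begin{equation}\label{eq:moments}
\|Z_{k+n}f-Z_kf\|_{L^m(\mu_0)}\le C_m\sqrt{a_n}\en f,\qquad\|Z_{k+n}\one_0-Z_k\one_0\|_{L^m(\mu_0)}\le C_ma_n .
\end{equation}
In particular, $\|X_n(t)\|_{L^2(\mu_0)}\le C(1+t)$.

\step{Step 2: Laplace transforms of the paths.}
Let $b_1,b_2$ be real polynomials in $e^{-t}$ without constant term. Set
\[
\Delta_k=\frac{b_1(k/n)}{a_n}\one_0+\frac{b_2(k/n)}{\sqrt{a_n}}f,\qquad Y_n=\sum_{k\ge0}\Delta_k\circ\tT^k,\qquad Y=\int b_1\dd\Lambda+\sigma(f)\int b_2\dd W_\Lambda .
\]
When $\gamma=0$, both integrators are point masses at $0$. We claim that $Y_n\Rightarrow Y$.

Assume first that $\hat f$ vanishes near $0$. We identify the coefficient of $z^m$ in
\[
\E_0e^{zY_n}=\sum_{q\ge0}\ \sum_{k_1<\dots<k_q}\E_0\prod_{i=1}^q(e^{z\Delta_{k_i}}-1)\circ\tT^{k_i}.
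\]
It is a fixed linear combination of words. Their letters have the form $a_n^{-l-l'/2}\one_0^lf^{l'}$, and the $i$th letter carries a weight $e^{-j_ik_i/n}$ with $j_i\ge1$. Thus $s_i=e^{-(j_i+\dots+j_q)/n}$ in~\eqref{eq:word}. By~\eqref{eq:cost}, a word tends to $0$ if one of its letters has $2l+l'\ge3$. We may therefore replace $e^{z\Delta_k}-1$ by
\[
z\,b_1(k/n)\frac{\one_0}{a_n}+\frac{z^2}2b_2(k/n)^2\frac{f^2}{a_n}+z\,b_2(k/n)\frac f{\sqrt{a_n}} .
\]

We evaluate the remaining words from right to left with Lemma~\ref{lem:limits}, starting from the state $(\kappa(j_1+\dots+j_q),0)$. Below, the argument of $\kappa$ is the sum of the exponents of the letters not yet read.
\begin{itemize}
\item A letter $y/a_n$ sends $(c,0)$ to $(\kappa c\int y\dd\tmu,0)$, and $(0,\varrho)$ to $(0,0)$.
\item A letter $f/\sqrt{a_n}$ sends $(c,0)$ to $(0,cG'_1f)$, and the latter to $(\kappa c\int fG'_1f\dd\tmu,0)$.
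\end{itemize}
The last letter produces the number $\zeta$ of the lemma. So a word tends to $0$ unless its letters $f/\sqrt{a_n}$ split into adjacent pairs. Such a pair acts as a single letter with integral $\int fG'_1f\dd\tmu$, whose exponent is the sum of the two exponents. Moreover, $\sigma^2(f)=\int f^2\dd\tmu+2\int fG'_1f\dd\tmu$. Hence $\E_0Y_n^m/m!$ converges to the coefficient of $z^m$ in
\begin{equation}\label{eq:kac}
\sum_{q\ge0}\ \sum_{j_1,\dots,j_q}\ \prod_{i=1}^q\omega_{j_i}\,\kappa(j_i+\dots+j_q),
\end{equation}
where $\omega(t)=\sum_j\omega_je^{-jt}=zb_1(t)+\frac12z^2\sigma^2(f)b_2(t)^2$.

The $q$th term of~\eqref{eq:kac} is $\E(\int\omega\dd\Lambda)^q/q!$. For $\gamma=0$, both equal $\omega(0)^q$. For $\gamma>0$, write $\int\omega\dd\Lambda=\int_0^\infty\omega(\tau_x)\dd x$ and use the independence of the increments of $\tau$. Since $\kappa(j)\le\kappa(1)$ for $j\geq1$, the series converges for small $z$. Conditioning on $\Lambda$ shows that its sum is $\E e^{zY}$. So the law of $Y$ is determined by its moments, and $Y_n\Rightarrow Y$.

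For general $f$, define the real function $f_\delta$ by $\hat f_\delta=\one_{\{|u|>\delta\}}\hat f$. As $\delta\to0$, we have $\en{f-f_\delta}\to0$, and so $\sigma(f_\delta)\to\sigma(f)$. By~\eqref{eq:cost}, replacing $f$ by $f_\delta$ changes $Y_n$ by at most $C\en{f-f_\delta}$ in $L^2(\mu_0)$. The claim follows.

By the Cram\'er--Wold device and an integration by parts, we get, jointly in the integers $j\ge1$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-jt}X_n(t)\dd t\Longrightarrow\int_0^\infty e^{-jt}X(t)\dd t .
\end{equation}

\step{Step 3: The case $\gamma>0$.}
By~\eqref{eq:moments} and Potter's bounds, $\|X_n(t)-X_n(t')\|_m\le C_m|t-t'|^{\gamma/4}$ for $|t-t'|\le1$. Taking $m>4/\gamma$, Kolmogorov's criterion shows that $(X_n)$ is tight. By~\eqref{eq:laplace} and the bound $\|X_n(t)\|_2\le C(1+t)$, the Laplace transforms at positive integers of any limit point have the same joint law as those of $X$. These transforms determine the path. Hence $X_n\Rightarrow X$.

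\step{Step 4: The case $\gamma=0$.}
Fix $0<t_1<t_2$, and put $n_1=\lfloor nt_1\rfloor$ and $n_2=\lceil nt_2\rceil$. We show that the oscillation of $X_n$ on $[t_1,t_2]$ tends to $0$ in probability. The first coordinate is monotone, and its mean increment is at most $(a_{n_2}-a_{n_1})/a_n\to0$.

For the second coordinate, let $E=\{\max_{k\le n_2}|Z_kf|>\eps\sqrt{a_{n_2}}\}$. If $Z_kf$ oscillates by more than $2\eps\sqrt{a_{n_2}}$ on $[n_1,n_2]$, then the orbit lies in $E$ at every time $k<n_1$. With $s=e^{-1/n}$, this has probability at most
\[
\frac1{n_1}\sum_{k<n_1}\int_E\tP^k\one_0\dd\tmu\le\frac Cn\|G_s\one_0\|_2\,\tmu(E)^{1/2}.
\]
By~\eqref{eq:resolvent} and Lemma~\ref{lem:return}, $\|G_s\one_0\|_2^2=o(na_n)$. By Lemma~\ref{lem:maximal}, $\tmu(E)=O(n/a_n)$. So the probability tends to $0$.

Since $\|X_n(t)\|_2\le C(1+t)$, it follows that $\int_0^\infty e^{-t}X_n(t)\dd t-X_n(1)\to0$ in probability. Now \eqref{eq:laplace} with $j=1$ gives $X_n\Rightarrow X$ in $C(J,\R^2)$.

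\step{Step 5: Conclusion.}
The convergence of moments follows from~\eqref{eq:moments}. For an ergodic map, convergence in distribution under one absolutely continuous probability measure is strong as soon as the distance between $X_n\circ\tT$ and $X_n$ tends to $0$ in measure \cite[Theorem~1]{Z}. This holds because $f$ is bounded. Finally, $Z_kg/Z_k\one_0\to\int g\dd\tmu$ almost everywhere by Hopf's ratio ergodic theorem. Hence $(Z_{nt}g-Z_{nt}\one_0\int g\dd\tmu)/a_n\to0$ in probability, locally uniformly in $t$. \qed

\subsection{Technical lemmas}\label{sub:technical}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
We use real interpolation between $\B$ and $L^\infty$. Let $B$ and $B_\infty$ be their unit balls, and put
\[
B'=\bigcap_{t>0}\overline{t^{-4}B+tB_\infty},
\]
with closures in $L^1(\mu)$. This set is closed and absolutely convex. Its elements satisfy $\int(|g|-t)_+\dd\mu\le Ct^{-4}$ for all $t>0$, so it is bounded in $L^4(\mu)$. It is therefore the unit ball of a Banach space $\B'\hookrightarrow L^4(\mu)$, which contains $\one$.

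Suppose that an operator is bounded on $L^1$, with norm at most $M_0$ on $\B$ and at most $M_1$ on $L^\infty$. Rescaling $t$ shows that its norm on $\B'$ is at most $M_0^{1/5}M_1^{4/5}$. This gives (i) and (ii) for $\B'$, and the claim on $\|\cdot\|_\M$.

For (iii), let $\xi_u=(1+\lambda_u)/2$, and shrink $U$ so that $r^{1/10}\le|\xi_u|\le1$. The operator $(Q_u-\xi_u)Q_u^k$ has norm $O(r^k)$ on $\B$ and at most $2$ on $L^\infty$, hence $O(r^{k/5})$ on $\B'$. Thus $\xi_u^{-k}Q_u^k$ converges on $\B'$ to an operator $\Pi'_u$, with uniform error $O(r^{k/10})$. This operator is a projection, $P_u\Pi'_u=\Pi'_uP_u=\lambda_u\Pi'_u$, and $Q_u^k(I-\Pi'_u)=O(r^{k/10})$.

Let $g\in B'$. Taking $t=r^{k/5}$ shows that $Q_u^kg$ is within $O(r^{k/5})$ of the line $\Pi_u\B$ in $L^1$. So $\Pi'_ug$ belongs to this line. Finally, $\Pi'_u\one=\Pi_u\one$ and
\[
\E_\mu\Pi_u\one=\xi_u^{-k}\E_\mu Q_u^k\one+O(r^{k/10}).
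\]
Letting $u\to0$ and then $k\to\infty$ gives $\E_\mu\Pi_u\one\to1$. In particular, $\Pi'_u$ has rank one for small $u$.
\end{proof}

The next lemma replaces regularity assumptions on $u\mapsto\Pi_u$. Part (b) expresses that $e_u\overline{e_v}$ is almost an eigenfunction at frequency $u-v$.

\begin{lemma}\label{lem:eigen}
For $u,v\in U$ and $g\in\B$:
\begin{enumerate}[(a)]
\item $|\ell_u(g)-\langle g,e_u\rangle|\le C\phi(u)^{1/2}\|g\|_\B$;
\item $|\langle ge_v,e_u\rangle|\le C|\ell_{u-v}(g)|+C(\phi(u)^{1/2}+\phi(v)^{1/2})\|g\|_\B$;
\item $|\E_\mu\Pi_ug-\E_\mu g|\le C\|1-e^{iu\cdot F}\|_2\|g\|_\B$, and, as $u\to0$, $\ell_u(\one)\to1$ and $e_u\to\one$ in $L^2(\mu)$;
\item $\|e_u\one_{\{|e_u|>K\}}\|_2\le C\phi(u)$ for some constant $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint of $P_u$ on $L^2(\mu)$ is the isometry $V_u\chi=e^{-iu\cdot F}\chi\circ T$. Therefore
\[
\|e_u-V_ue_u\|_2^2=2-2\Re\lambda_u\le C\phi(u).
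\]
For $w\in\T^d$ and $\chi\in L^2(\mu)$, the identity $g=\Pi_wg+(I-P_w)R_{1,w}g$ gives
\begin{equation}\label{eq:test}
|\langle g,\chi\rangle-\ell_w(g)\langle e_w,\chi\rangle|=|\langle R_{1,w}g,\chi-V_w\chi\rangle|\le C\|g\|_\B\|\chi-V_w\chi\|_{4/3}.
\end{equation}
For (a), take $w=u$ and $\chi=e_u$. For (b), take $w=u-v$ and $\chi=e_u\overline{e_v}$. Then $\|\chi\|_2\le C$ and $V_w\chi=V_ue_u\cdot\overline{V_ve_v}$. H\"older's inequality with exponents $2$ and $4$ gives $\|\chi-V_w\chi\|_{4/3}\le C(\phi(u)^{1/2}+\phi(v)^{1/2})$, as required.

For the inequality in (c), take $w=u$ and $\chi=\one$. Next, $\ell_u(\one)>0$ and $\ell_u(\one)\E_\mu e_u\to1$, while (a) gives $\E_\mu e_u=\ell_u(\one)+o(1)$. So both factors tend to $1$, and $\|e_u-\one\|_2^2=2-2\Re\E_\mu e_u\to0$.

For (d), use $\xi_u^k\Pi_u\one=Q_u^k\one+O(r^k)$ with $k=\lceil1/\phi(u)\rceil$. Here $|\xi_u|^k$ is bounded below and $|Q_u^k\one|\le1$. Hence $e_u=g_1+g_2$, with $|g_1|\le K/2$ for some constant $K$ and $\|g_2\|_2\le C\phi(u)$. Where $|e_u|>K$, we have $|e_u|\le2|g_2|$.
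\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Let $A_n=\int\phi_n^{-1}\dd u$, and let $I_n(j)$ be the second integral of the statement. By~\eqref{eq:sector}, $|I_n(j)|\asymp A_n$. With $s=e^{-j/n}$, \eqref{eq:resolvent} gives
\[
\sum_ks^k\mu(S_k=0)=\int_U\frac{\E_\mu\Pi_u\one}{1-s\lambda_u}\dd u+O(1).
\]
By recurrence, the left side tends to infinity. Hence $A_n\to\infty$, and the left side is equivalent to $I_n(j)$.

Choose $\mathfrak a_n\to\infty$ with $nL(\mathfrak a_n)\sim\mathfrak a_n^\alpha$, and put $u=w/\mathfrak a_n$. Then $n(1-s\lambda_u)\to j+\psi(w)$ and $n\phi_n(u)\to1+|w|^\alpha$. Potter's bounds give $n\phi_n(u)\ge c_\eps(1+|w|^{\alpha-\eps})$.

If $\alpha>d$, dominated convergence gives
\[
I_n(j)\sim\frac n{(2\pi\mathfrak a_n)^d}\int_{\R^d}\frac{\mathrm dw}{j+\psi(w)} .
\]
If $\alpha=d$, then $\int\phi_n^{-2}\dd u=O(n^2\mathfrak a_n^{-d})$, while $A_n/(n\mathfrak a_n^{-d})\to\infty$ by Fatou's lemma. Therefore
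\[
|I_n(j)-I_n(1)|\le\frac Cn\int\phi_n^{-2}\dd u=o(A_n).
\]
In both cases, $I_n(j)/I_n(1)\to j^{-\gamma}$. By Karamata's Tauberian theorem \cite[Theorem~1.7.1]{BGT}, $(a_n)$ is regularly varying of index $\gamma$, and $I_n(1)\sim\Gamma(1+\gamma)a_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Define seminorms on $L^2(\mu)$ and on $L^2(\tmu)$ by
\begin{equation}\label{eq:dirichlet}
D_{s,u}(g)^2=\|g\|_2^2-s^2\|P_ug\|_2^2,\qquad D_s(h)^2=\|h\|_2^2-s^2\|\tP h\|_2^2=\int D_{s,u}(\hat h(u))^2\dd u .
\end{equation}
For $h=G_sf$ we have $s\tP h=h-f$, so $D_s(h)^2=2\int hf\dd\tmu-\|f\|_2^2=\sigma_s^2(f)$. By~\eqref{eq:resolvent},
\[
D_{s,u}(\hat h(u))=|c_f(u)|\frac{\sqrt{1-s^2|\lambda_u|^2}}{|1-s\lambda_u|}+O(\|\hat f(u)\|_\B),
\]
and the fraction is of order $(1-s+\phi(u))^{-1/2}$. The left side converges as $s\uparrow1$, for almost every $u$. We conclude by dominated convergence if $\en f<\infty$, and by Fatou's lemma otherwise.
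\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The first two bounds in (a) follow from $\int\phi_n^{-1}\dd u\le Ca_n$ and the Cauchy--Schwarz inequality. The third follows from~\eqref{eq:sector}, \eqref{eq:resolvent} and $\|h\|_+\le C\|h\|_\X\le C\|h\|_-$. Part (b) follows from (a), since $\sup_u\|\widehat{yh}(u)\|_\B$ and $|\int yh\dd\tmu|$ are at most $C[y]\int\|\hat h\|_\B\dd u$.

For (c), let $k=\|\hat f\|_\M+|c_f|\phi^{-1/2}$, so that $\|k\|_2\le C\en f$. By~\eqref{eq:algebra} and (a), $\|fh\|_\X\le C\sqrt{a_n}\en f\|h\|_+$. In view of Lemma~\ref{lem:eigen}(a), it remains to bound $\phi_n^{-1/2}\langle\widehat{fh}(u),e_u\rangle$ in $L^2(U)$. By Lemma~\ref{lem:eigen}(b) and~\eqref{eq:sector},
\[
|\langle\hat f(u-v)e_v,e_u\rangle|\le Ck(u-v)\big(\phi(u)^{1/2}+\phi(v)^{1/2}\big).
\]
Integrating against $|c_h(v)|\dd v$ and adding the contribution of $\rho_h$, we get
\[
|\langle\widehat{fh}(u),e_u\rangle|\le C\phi(u)^{1/2}(k*|c_h|)(u)+C\|k\|_2\|h\|_+ .
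\]
After division by $\phi_n^{1/2}$, the first term has $L^2$ norm at most $C\|k\|_2\|c_h\|_1$, and the second at most $C\sqrt{a_n}\|k\|_2\|h\|_+$. Since $\|c_h\|_1\le C\sqrt{a_n}\|h\|_+$, this proves the first bound.

For the second bound, $\int fh\dd\tmu=\int\langle c_h(u)e_u+\rho_h(u),\hat f(u)\rangle\dd u$. Lemma~\ref{lem:eigen}(a) gives $|\langle e_u,\hat f(u)\rangle|\le C\phi(u)^{1/2}k(u)$, and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
(a) Put $c_n=c_{h_n}$. Flatness gives $\int\|\hat h_n\|_\B\dd u=O(1)$, which bounds $yh_n$ in $\X$. It also gives
\[
\int|c_n|\dd u=O(1),\qquad\int_{|u|\ge\eps}|c_n|\dd u\to0,\qquad\int\|\rho_{h_n}\|_\B\dd u\to0 .
\]
Since $e_u\to\one$ in $L^2(\mu)$, we obtain
\begin{equation}\label{eq:approxid}
\int\|\hat h_n(u)-c_n(u)\one\|_2\dd u\to0,\qquad\m(h_n)=\int c_n\dd u+o(1).
\end{equation}
So $\widehat{yh_n}-\hat y*c_n\to0$ in $L^2(\T^d\times A)$. The claim follows from the continuity of translations in this space.

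(c) In both cases $\|z_n\|_\X=O(\sqrt{a_n})$, by (a). We check that $\hat z_n(u)$ is bounded in $\B$ near $u=0$, and that
\begin{equation}\label{eq:zeta}
\E_\mu\hat z_n(u)\to\zeta\qquad\text{as }(n,u)\to(\infty,0).
\end{equation}
In the first case, $[y]<\infty$ gives the bound. The function $\E_\mu\hat y$ is continuous because $y$ is integrable, so \eqref{eq:zeta} follows from~\eqref{eq:approxid}. In the second case, suppose that $\hat f=0$ on $\{|u|<2\delta\}$. For $|u|<\delta$,
\[
\hat z_n(u)=\int_{|v|\ge\delta}\hat f(u-v)\sqrt{a_n}\,\hat h_n(v)\dd v .
\]
This is bounded in $\B$ by flatness. By~\eqref{eq:high}, its mean converges uniformly to the continuous function $\E_\mu\widehat{f\varrho}(u)$. This proves~\eqref{eq:zeta}. Taking $u=0$ gives $\int z_n\dd\tmu\to\zeta$.

The sequence $a_n^{-1}G'_sz_n$ is flat by Lemma~\ref{lem:bounds}. By~\eqref{eq:resolvent}, for small $\eps>0$,
\[
\m(G'_sz_n)=\int_{|u|<\eps}\frac{\E_\mu\Pi_u\hat z_n(u)}{1-s\lambda_u}\dd u+O_\eps(\sqrt{a_n}).
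\]
Hence $\m(G'_sz_n)/a_n\to\kappa(j)\zeta$, by~\eqref{eq:zeta} and Lemmas~\ref{lem:eigen}(c) and~\ref{lem:return}.

It remains to check~\eqref{eq:high}. By (a), $z_n/\sqrt{a_n}$ is bounded in $\X$ and converges in $L^2(\tmu)$, to $0$ in the first case and to $cf$ in the second. On $\{|u|\ge\eps\}$,
\[
(I-sP_u)^{-1}=\frac1{1+s}\sum_k\Big(\frac{2s}{1+s}\Big)^kQ_u^k .
\]
The tails of this series are uniformly small on $\B$, and each $Q_u^k$ contracts $L^2(\mu)$. So we may pass to the limit term by term.

(b) The same argument applies, with $z_n=\one_0$, $\zeta=1$, and $G_s$ in place of $G'_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
We use a martingale decomposition as in~\cite{Gor,KV}. Let $s=e^{-1/n}$, $h=G_sf$, $g=\tP h$ and $f_*=h-g\circ\tT$. Then $\tP f_*=0$, and
\[
Z_kf=Z_kf_*+(1-s)Z_kg+g\circ\tT^k-g,\qquad\|f_*\|_2^2+(1-s^2)\|g\|_2^2=\sigma_s^2(f)=O(1).
\]
The functions $f_*\circ\tT^k$ are reverse martingale differences. Doob's inequality holds for $\sigma$-finite filtrations, so $\max_{k\le n}|Z_kf_*|$ has norm $O(\sqrt n)$ in $L^2(\tmu)$. The same is true of $(1-s)Z_n|g|$.

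By~\eqref{eq:resolvent}, $\hat g(u)=\lambda_uc_f(u)(1-s\lambda_u)^{-1}e_u+P_uR_{s,u}\hat f(u)$. Define $g_1$ by keeping only the first term, with $e_u$ replaced by $e_u\one_{\{|e_u|\le K\}}$. By Lemma~\ref{lem:eigen}(d), $\|g-g_1\|_2=O(1)$. So $\max_{k\le n}|g-g_1|\circ\tT^k$ also has norm $O(\sqrt n)$. On the other hand, for every $\delta>0$,
\[
\|g_1\|_\infty\le C\int\frac{|c_f|}{\phi_n}\dd u\le C\sqrt{a_n}\Big(\int_{|u|<\delta}\frac{|c_f|^2}\phi\dd u\Big)^{1/2}+C_\delta ,
\]
so $\|g_1\|_\infty=o(\sqrt{a_n})$. Chebyshev's inequality gives the result.
\end{proof}

\subsection{Proof of the explicit criteria}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
By Lemma~\ref{lem:variance}, it is enough to compare $c_f$ with $\hat\beta$ near $0$. We use Lemma~\ref{lem:eigen}(c). If $f(x,p)=\beta(p)$, then $c_f(u)=\hat\beta(u)\ell_u(\one)$, and $\ell_u(\one)\to1$. If \eqref{eq:tail} holds, then $c_f(u)\E_\mu e_u=\hat\beta(u)+O(\phi(u)^{1/2}\|\hat f(u)\|_\B)$, and $\E_\mu e_u\to1$.
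\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
The function $e^{iu\cdot p}-1$ has squared norm $2(\w(p)^2-1)$ in $L^2(\mathrm du/\phi)$. Since $\hat\beta(u)=\sum_p\beta(p)(e^{iu\cdot p}-1)$, the triangle inequality gives~\eqref{eq:energy}.

Conversely, suppose that every $\beta\in\ell^1(\w')$ with zero sum satisfies~\eqref{eq:energy}. By the closed graph theorem, $\beta\mapsto\hat\beta$ is bounded from this space to $L^2(\mathrm du/\phi)$. Testing it on $\one_{\{p\}}-\one_{\{0\}}$ gives $\w\le C\w'$, a contradiction. So some such $\beta$ fails~\eqref{eq:energy}, and Theorem~\ref{thm:converse} applies.
\end{proof}

\section{Theorem~\ref{thm:converse}: strategy and proof}\label{sec:converse}

\subsection{Strategy: twisting by the observable}

Large moments do not rule out tightness, so we work with characteristic functions. Fix a real $f\in\D$, and put
\[
s=e^{-1/n},\qquad\theta=t/\sqrt{a_n},\qquad\K_\theta=e^{-i\theta f}-s\tP .
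\]
The operator $\K_\theta$ is invertible on $L^1(\tmu)$ and on $L^2(\tmu)$, with inverse $\sum_k(se^{i\theta f}\tP)^ke^{i\theta f}$. The function $\Theta=\K_\theta^{-1}\one_0$ satisfies
\begin{equation}\label{eq:theta}
|\Theta|\le\one_0+s\tP|\Theta|,\qquad|\Theta|\le G_s\one_0,\qquad\int\Theta\dd\tmu=\sum_{k\ge0}s^k\,\E_0e^{i\theta Z_{k+1}f}.
\end{equation}
We show that $\Theta/a_n$ is flat for small $t$, whatever the energy of $f$. If the energy is infinite, this forces $\Theta/a_n$ to be small on $A\times\{0\}$. A maximum principle then shows that $(1-s)\int\Theta\dd\tmu$ is small.

\subsection{Proof of Theorem~\ref{thm:converse}}\mbox{}

\step{Step 1: Flatness.}
Let $h\in\X$, and recall the seminorms~\eqref{eq:dirichlet}. We have $\rho_h(u)=R_{s,u}(I-sP_u)\hat h(u)$. By~\eqref{eq:sector},
\[
\phi_n(u)^{1/2}|c_h(u)|\le CD_{s,u}(c_h(u)e_u)\le CD_{s,u}(\hat h(u))+C\|\rho_h(u)\|_\B .
\]
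Hence $\|h\|_+\le CD_s(h)+C\|(I-s\tP)h\|_\X$. For $|t|\le1$, \eqref{eq:algebra} and Lemma~\ref{lem:bounds}(a) give
\[
\|(e^{-i\theta f}-1)h\|_\X\le C\big(e^{|\theta|\|f\|_\D}-1\big)\sqrt{a_n}\,\|h\|_+\le C|t|\,\|h\|_+ .
\]
So there is $t_0>0$, independent of $n$, such that
\begin{equation}\label{eq:coercive}
\|h\|_+\le CD_s(h)+C\|\K_\theta h\|_\X\qquad(h\in\X,\ |t|\le t_0).
\end{equation}

We first deduce that $\Theta\in\X$. Fix $n$. The norms $\|\cdot\|_+$ and $\|\cdot\|_\X$ are then equivalent, and $D_s(h)\le\|h\|_2\le(1-s)^{-1}\|\K_\theta h\|_2$. By~\eqref{eq:coercive}, the operators $\K_\theta$ with $|t|\le t_0$ are uniformly bounded below on $\X$. They are norm continuous in $t$, and $\K_0$ is invertible on $\X$. By the method of continuity, all of them are invertible on $\X$. Uniqueness in $L^2(\tmu)$ shows that $\Theta\in\X$.

Taking $L^2$ norms in $s\tP\Theta=e^{-i\theta f}\Theta-\one_0$, we find
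\begin{equation}\label{eq:energyid}
D_s(\Theta)^2=2\Re\,\m(e^{-i\theta f}\Theta)-1\le2\,\m(G_s\one_0)\le Ca_n .
\end{equation}
By~\eqref{eq:coercive}, the sequence $h_n=\Theta/a_n$ is flat.

\step{Step 2: Infinite energy forces $\m(h_n)\to0$.}
Fix $0<|t|\le t_0$, and consider
\begin{equation}\label{eq:zn}
z_n=\sqrt{a_n}(I-s\tP)h_n=\sqrt{a_n}(1-e^{-i\theta f})h_n+a_n^{-1/2}\one_0 .
\end{equation}
We have $\sqrt{a_n}(1-e^{-i\theta f})\to itf$ in $\D$. By~\eqref{eq:algebra} and Lemma~\ref{lem:limits}(a), $(z_n)$ is bounded in $\X$, and $z_n-it\,\m(h_n)f\to0$ in $L^2(\tmu)$.

Since $c_{z_n}(u)=\sqrt{a_n}(1-s\lambda_u)c_{h_n}(u)$, flatness gives $\int|c_{z_n}|^2\phi_n^{-1}\dd u\le C$. By Lemma~\ref{lem:eigen}(a), the same bound holds with $\langle\hat z_n(u),e_u\rangle$ in place of $c_{z_n}(u)$. Thus, with $C$ independent of $\eps>0$,
\[
t^2\,\limsup_{n\to\infty}|\m(h_n)|^2\int_{|u|\ge\eps}\frac{|\langle\hat f(u),e_u\rangle|^2}{\phi(u)}\dd u\le C .
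\]
As $\sigma(f)=\infty$, Lemmas~\ref{lem:variance} and~\ref{lem:eigen}(a) show that the integral tends to infinity as $\eps\to0$. Hence $\m(h_n)\to0$.

\step{Step 3: A maximum principle.}
We argue as in the proof of Hopf's maximal inequality. Let $\eta\in(0,1)$ and $H=|\Theta|-\eta G_s\one_0$. By~\eqref{eq:theta}, $H\le\one_0+s\tP H$, and so $H_+\le\one_0\one_{\{H>0\}}+s\tP H_+$. Integrating, we get $(1-s)\int H_+\dd\tmu\le\mu_0(H>0)$. Since $(1-s)\int G_s\one_0\dd\tmu=1$, this yields
\[
(1-s)\int|\Theta|\dd\tmu\le\eta+\mu_0\big(|\Theta|>\eta G_s\one_0\big).
\]
By Step~2 and Lemma~\ref{lem:limits}(a),(b) with $y=\one_0$, we have $\Theta/a_n\to0$ and $G_s\one_0/a_n\to\kappa(1)$ in $L^2(\mu_0)$. So the last probability tends to $0$. As $\eta$ is arbitrary,
\begin{equation}\label{eq:char}
(1-s)\sum_{k\ge0}s^k\,\E_0e^{itZ_{k+1}f/\sqrt{a_n}}\to0\qquad(0<|t|\le t_0).
\end{equation}

\step{Step 4: Conclusion.}
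Given $K$, choose $t_1\in(0,t_0]$ so small that the non-negative Lipschitz function
\[
\chi(z)=\frac1{t_1}\int_{-t_1}^{t_1}\Big(1-\frac{|t|}{t_1}\Big)e^{itz}\dd t
\]
is at least $1/2$ on $[-K,K]$. Put $\Psi_n=(1-s)\sum_{k\ge0}s^k\chi(Z_{k+1}f/\sqrt{a_n})$, which takes values in $[0,1]$. By~\eqref{eq:char} and dominated convergence, $\E_0\Psi_n\to0$. Since $f$ is bounded, $\Psi_n\circ\tT-\Psi_n\to0$ uniformly. By \cite[Theorem~1]{Z}, $\int\Psi_n\dd\nu\to0$ for every probability measure $\nu\ll\tmu$. The average in the theorem is at most $C\int\Psi_n\dd\nu$. \qed

\section{Applications}\label{sec:app}

\subsection{Random walks}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
Realize the walk over a Bernoulli shift, and take $\B=\mathbb C\one$. Then $\X=\D=\ell^2(\Z^d)$, and the case $\beta\in\ell^2$ follows from the two theorems and Proposition~\ref{prop:criterion}.

Assume that $\beta\notin\ell^2$, and fix $t\ne0$. We use the notation of Section~\ref{sec:converse}. The function $\Theta$ still belongs to $\ell^2$ and satisfies~\eqref{eq:theta} and~\eqref{eq:energyid}. Since $|\lambda_u|<1$ for $u\ne0$,
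\[
D_s(h)^2=\int(1-s^2|\lambda_u|^2)|\hat h|^2\dd u\asymp\|h\|_+^2 .
\]
So $(h_n)$ is flat, and $z_n=\sqrt{a_n}(I-s\tP)h_n$ is bounded in $\ell^2$. By~\eqref{eq:zn} and Lemma~\ref{lem:limits}(a), $z_n(p)=it\,\m(h_n)\beta(p)+o(1)$ for every $p$. Hence $\m(h_n)\to0$. Steps~3 and~4 then give $\E_0\Psi_n\to0$, which excludes tightness.
\end{proof}

\subsection{Lorentz gases}

Let $H$ be the cell change function of the Sinai billiard. We use the following known facts; see \cite{Y,SV04} for finite horizon, and \cite{Che,BG,SV07,PTe} for infinite horizon.
\begin{enumerate}[(1)]
\item There is a Young tower $(A^*,\mu^*,T^*)$ with a factor map $\pi$ onto the Sinai billiard. Collapsing its stable leaves gives a quotient tower $(A,\mu,T)$, with a Markov partition and a separation time $\mathfrak s$. The function $H\circ\pi$ descends to a function $F$ on $A$, constant on partition elements.
\item For some $\vartheta_0<1$, the distance between $\pi T^{*k}x$ and $\pi T^{*k}y$ is $O(\vartheta_0^k)$ if $x,y$ lie on one stable leaf. It is $O(\vartheta_0^{\mathfrak s(x,y)-k})$ if they lie on one unstable leaf and $k\le\mathfrak s(x,y)$.
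\item For $\vartheta<1$ close enough to $1$, let $\B$ be Young's space of weighted $\vartheta^{\mathfrak s}$-Lipschitz functions on $A$. Near $0$, $P_u^k=\lambda_u^k\Pi_u+O(r^k)$ on $\B$, with uniformly bounded rank one eigenprojections. Away from $0$, $P_u^k$ decays exponentially and uniformly. Moreover, $1-\lambda_u\sim(\Sigma u\cdot u)L(1/|u|)$ with $\Sigma$ positive definite. Thus Hypothesis~\ref{hyp} holds. The bounded $\vartheta^{\mathfrak s}$-Lipschitz norm controls $\|\cdot\|_\M$.
\item In finite horizon $F$ is bounded. In infinite horizon $\mu(|F|>t)=O(t^{-2})$. In both cases \eqref{eq:tail} follows.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:lorentz}]
We apply Sinai's lemma \cite[Lemma~1.6]{Bow} at each frequency. Let $\varpi$ project each partition element of $A^*$ along stable leaves onto a fixed unstable leaf. Put $g_u=\hat f(u)\circ\pi$ and
\[
\chi_u=\sum_{k\ge0}e^{-iu\cdot S_k}\big(g_u\circ T^{*k}-g_u\circ T^{*k}\circ\varpi\big),\qquad g_u^+=g_u-\chi_u+e^{-iu\cdot F}\chi_u\circ T^* .
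\]
By (2), $\|\chi_u\|_\infty\le C\|\hat f(u)\|_{C^\eta}$. The terms without $\varpi$ cancel in $g_u^+$, so $g_u^+$ is a function on $A$.

Let $x,y$ lie on one unstable leaf, with $\mathfrak s(x,y)=N$. Then $S_k(x)=S_k(y)$ for $k\le N$. Use the unstable estimate of (2) for $k\le N/2$, and the stable one for $k>N/2$. This gives
\[
|g_u^+(x)-g_u^+(y)|\le C\vartheta_0^{\eta N/2}\|\hat f(u)\|_{C^\eta}.
\]
Taking $\vartheta\ge\vartheta_0^{\eta/2}$, we obtain $\|g_u^+\|_\M\le C\|\hat f(u)\|_{C^\eta}$.

Inverting the Fourier transform, we see that the lift of $f$ equals $f^++\chi-\chi\circ\tT^*$. Here $\tT^*$ is the extension of $T^*$, the function $f^+\in\D$ is real, and $\chi$ is bounded and square-integrable. By the spectral theorem, $\sigma_s^2(\chi-\chi\circ\tT^*)=O(1-s)$, so $\sigma(f^+)=\sigma(f)$. By (4),
\[
\E_\mu g_u^+-\hat\beta(u)=\int(e^{-iu\cdot F}-1)\,\chi_u\circ T^*\dd\mu^*=O\big(\phi(u)^{1/2}\|\hat f(u)\|_{C^\eta}\big).
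\]
Proposition~\ref{prop:criterion} therefore shows that $\sigma(f^+)<\infty$ if and only if \eqref{eq:energy} holds.

Apart from their last steps, the proofs of Theorems~\ref{thm:clt} and~\ref{thm:converse} use only Hypothesis~\ref{hyp} and the recurrence of $(S_n)$. So their conclusions under $\mu_0$ hold for $f^+$ and $\one_0$. They hold for $f$ too, because the Birkhoff sums of $f$ and $f^+$ differ by at most $2\|\chi\|_\infty$. We then carry out the last steps on the Lorentz gas itself, which is conservative and ergodic.
\end{proof}

\end{document}
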